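\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}

\title{A short proof for strong clique covers\\ and piercing multitrack intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $t$ parallel lines, and call a set a $t$-interval if it consists of one closed interval on each of them. Bar\'at, Gy\'arf\'as and S\'ark\"ozy proved that if any $k$ out of $n$ given $t$-intervals have a common point, then one point per line suffices to pierce $\frac{k-1}{k+1}n$ of them. More generally, they proved a theorem on covering a complete graph by monochromatic cliques of distinct colors when the color classes are chordal. We derive the general theorem from a single averaging step, using only that chordal graphs have perfect elimination orderings. The argument also improves the fraction from $\frac{k-1}{k+1}$ to $\frac{k-1}{k}$. For $k=2$ we show that the new fraction, $\frac12$, is the best one valid for all $t$.
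\end{abstract}

\section{Introduction, results}

\subsection{$t$-intervals}

Let $R_1,\dots,R_t$ be distinct parallel lines. A {\em $t$-interval} is a set $I_1\cup\dots\cup I_t$, where $I_i$ is a bounded closed interval of $R_i$. A family of $t$-intervals is {\em $k$-wise intersecting} if any $k$ or fewer of its members have a common point. It is {\em weakly intersecting} if there are points $p_1\in R_1,\dots,p_t\in R_t$ such that every member contains at least one of them.

Kaiser and Rabinovich \cite{KR} showed that the first property implies the second when $k\ge\lfloor\log_2(t+1)\rfloor+1$, and asked whether $k\ge3$ is always enough. Colorful versions of their theorem were recently obtained by Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO}. With no restriction on $t$, Bar\'at, Gy\'arf\'as and S\'ark\"ozy proved that every $k$-wise intersecting family of size $n$ has a weakly intersecting subfamily of size at least $\frac{k-1}{k+1}n$ (Theorem 1.2 in \cite{BGS}). The purpose of this note is to give a much shorter proof, which also yields a better bound. Families with fewer than $k$ members are pierced by one point, so we take $n\ge k$ throughout.

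\begin{theorem}\label{intervals}
Let $t\ge1$ and $n\ge k\ge2$. Every $k$-wise intersecting family of $n$ $t$-intervals has a weakly intersecting subfamily with at least $\frac{k-1}{k}(n+1)$ members.
\end{theorem}

The piercing points are easy to describe: choose $k-1$ members at random, and on each line take the leftmost of their right endpoints.

For $k=2$, the best fraction that can be guaranteed for all $t$ was shown in \cite{BGS} to lie between $\frac13$ and $\frac34$, and its value was left open (Section 3.1, item (i)). Theorem \ref{intervals} and the following construction show that it is $\frac12$.

\begin{theorem}\label{half}
For all $t,n\ge2$ there are $n$ pairwise intersecting $t$-intervals such that every weakly intersecting subfamily has at most $\frac n2+\frac n{t-1}+2t$ members.
\end{theorem}

\subsection{Strong covers in chordal colorings}

We use the terminology of \cite{BGS}. A {\em $(t,k)$-coloring} of $K_n$ is a list of graphs $G_1,\dots,G_t$ on the vertex set of $K_n$ such that every set of $k$ vertices is a clique in at least one $G_i$. The edges and cliques of $G_i$ are said to have {\em color} $i$; an edge may have several colors. The coloring is {\em chordal} if every $G_i$ is chordal, that is, has no induced cycle of length four or more. A {\em strong cover} is a collection of monochromatic cliques, at most one of each color. It {\em covers} the vertices in their union.

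The general form of the main result of \cite{BGS} (Theorem 1.5 there) states that every chordal $(t,k)$-coloring of $K_n$ has a strong cover covering at least $\frac{k-1}{k+1}n$ vertices. It is contained in the next theorem.

\begin{theorem}\label{main}
Let $t\ge1$ and $n\ge k\ge2$. Every chordal $(t,k)$-coloring of $K_n$ has a strong cover covering at least $\frac{k-1}{k}(n+1)$ vertices.
\end{theorem}

The only earlier proof of the $\frac{k-1}{k+1}$ bound that we know is the one in \cite{BGS}. It deletes a largest clique in each color in turn and counts the remaining colored edges in two ways. The upper estimate uses the perfectness of chordal graphs. The lower estimate needs $k-1$ colors on each remaining edge, with separate arguments for $k=2$, $k=3$ and $k\ge4$. The last case rests on two further theorems, about chordal $(t,t)$-colorings and $(3,3)$-colorings, and these rest on a theorem of Gy\'arf\'as and Lehel \cite{GL}. Our proof needs none of these steps. Its only input is the following textbook fact.

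\begin{fact}[Dirac \cite{D}, Fulkerson and Gross \cite{FG}]\label{peo}
The vertices of a finite chordal graph can be linearly ordered so that each vertex, together with its later neighbors, forms a clique.
\end{fact}

Such an order is called a {\em perfect elimination ordering}.

We combine two familiar ideas. Representing a clique by its first vertex is the device behind the standard proof of the fractional Helly theorem (see Section 8.1 in \cite{M}). Leaving one element out of a random sample is the argument of the sampling lemma of G\"artner and Welzl \cite{GW}, which has its roots in work of Clarkson \cite{C}. What we add is the observation that one sample can serve all $t$ colors at once. The construction for Theorem \ref{half} is a blow-up of the known decomposition of $K_{2m}$ into $m+1$ star forests (see Akiyama and Kano \cite{AK}).

\section{Proofs}

We start with the construction, which is not used in the other proofs.

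\medskip\noindent
{\bf Proof of Theorem \ref{half}.} Put $m=t-1$ and $r=\lceil\frac n{2m}\rceil$. Split $n$ vertices into blocks $B_1,\dots,B_{2m}$ of size at most $r$, with indices taken modulo $2m$ and empty blocks allowed. Let $F_j$ be the graph on $B_j\cup\dots\cup B_{j+m-1}$ whose edges are the pairs with at least one end in $B_j$. Its cliques have at most $r+1$ vertices. It is an interval graph: represent the vertices outside $B_j$ by disjoint intervals, and the vertices of $B_j$ by intervals containing all of these and a common point.

For $1\le i\le m$, let $G_i$ be the union of the vertex-disjoint graphs $F_i$ and $F_{i+m}$. Let $G_t$ be the union of the $m$ vertex-disjoint complete graphs on the sets $B_i\cup B_{i+m}$. Each of $G_1,\dots,G_t$ is an interval graph, and representing $G_i$ by distinct intervals of $R_i$ gives $n$ $t$-intervals.

These are pairwise intersecting. Indeed, two vertices that are not adjacent in $G_t$ lie in blocks $B_j$ and $B_{j+s}$ for some $j$ and some $1\le s\le m-1$, so they are adjacent in $F_j$. A point of $R_i$ pierces a clique of $G_i$, so one point per line pierces at most
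$$m(r+1)+2r\le(m+2)\Big(\frac n{2m}+1\Big)+m=\frac n2+\frac n{t-1}+2t$$
members. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} By Fact \ref{peo}, fix a perfect elimination ordering of each $G_i$. For a set $A$ of $k-1$ vertices, let $Q_i(A)$ consist of the first vertex of $A$ in the ordering of $G_i$, together with all later neighbors of that vertex in $G_i$. Then $Q_1(A),\dots,Q_t(A)$ form a strong cover; denote their union by $C(A)$. Being part of a $k$-set, $A$ is a clique in some color $i$, so $A\subseteq Q_i(A)\subseteq C(A)$.

Now let $S$ be any set of $k$ vertices. It is a clique in some $G_i$; let $u$ be its first vertex in the ordering of that graph. For each of the other $k-1$ vertices $v\in S$, the first vertex of $S\setminus\{v\}$ is still $u$, and $v$ is a later neighbor of $u$. Hence $v\in C(S\setminus\{v\})$.

Choose $S$ and then $v\in S$ uniformly at random, and put $A=S\setminus\{v\}$. We have just seen that $v\in C(A)$ with probability at least $\frac{k-1}k$. Given $A$, the vertex $v$ is uniform among the $n-k+1$ vertices outside $A$. So for some $A$, the set $C(A)$ contains at least a $\frac{k-1}k$ fraction of these vertices, and
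$$|C(A)|\ge(k-1)+\frac{k-1}k(n-k+1)=\frac{k-1}k(n+1),$$
as required. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{intervals}.} Join two members in $G_i$ if they meet on $R_i$. Interval graphs are chordal, so this is a chordal $(t,k)$-coloring, and Theorem \ref{main} applies. The members of a clique of $G_i$ all contain the leftmost of their right endpoints on $R_i$. Thus the members covered by a strong cover are weakly intersecting. \qed

\medskip
For intervals even Fact \ref{peo} can be avoided, since sorting by right endpoints gives a perfect elimination ordering.

\section{Conclusion}

We close with what remains open about the best fraction in Theorems \ref{intervals} and \ref{main}.

\subsection{Pairwise intersection}

\begin{itemize}
\item[(i)] Let $f(n)$ be the largest integer such that, for every $t$, any $n$ pairwise intersecting $t$-intervals include $f(n)$ weakly intersecting ones. Theorem \ref{intervals}, and Theorem \ref{half} with $t=\lceil\sqrt n\rceil+1$, give
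$$\frac{n+1}2\le f(n)\le\frac n2+3\sqrt n+4.$$
We do not know the order of magnitude of $f(n)-\frac n2$.

\item[(ii)] For fixed $t\ge2$ and $n\to\infty$, the best fraction lies between $\frac12$ and $\frac12+\frac1{t-1}$. How fast does it approach $\frac12$ as $t$ grows?
\end{itemize}

\subsection{Larger values of $k$}

\begin{itemize}
\item[(iii)] For $k\ge3$ we make no claim of sharpness, and the question of Kaiser and Rabinovich is not settled here. For $k=3$ it asks whether the fraction $\frac23$ in Theorem \ref{intervals} can be raised all the way to the whole family. The same can be asked for chordal $(t,3)$-colorings.
\end{itemize}

\end{document}
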